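\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Anticomplete pairs in triangle-free graphs\\ and near-goodness of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:}
Two disjoint vertex sets are anticomplete if no edge joins them. We prove that every triangle-free graph on $N$ vertices has anticomplete sets of sizes
\[
\left(\tfrac12-o(1)\right)N\quad\text{and}\quad \exp\big((\log N)^{1/11}\big).
\]
When one set is required to have linear size, the previous bounds for the other were below $\log N$. The constant $1/2$ is optimal, and the exponent $1/11$ cannot be raised above $3/4$. As a consequence, for every fixed $3$-chromatic graph $H$, a connected $n$-vertex graph $G$ has Ramsey number $r(G,H)=(2+o(1))n$ whenever it has no clique minor of order $\exp((\log n)^{1/13})$.
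\end{quote}

\section{Introduction}

Given a triangle-free graph, how many vertices can we choose so that a positive proportion of the graph has no neighbor among them? This question arises when a sparse graph with many vertices of large degree has to be embedded in the complement, as happens in the study of Ramsey goodness.

The \emph{Ramsey number} $r(G,H)$ is the least $N$ for which every red-blue coloring of the edges of $K_N$ has a red $G$ or a blue $H$. Let $s(H)$ be the least size of a color class in a proper $\chi(H)$-coloring of $H$.

\begin{lemma}[Burr~\cite{Burr}]\label{burr}
If $G$ is connected and has $n\ge s(H)$ vertices, then $r(G,H)\ge (n-1)(\chi(H)-1)+s(H)$.
\end{lemma}

The graph $G$ is \emph{$H$-good} if equality holds. Chv\'atal~\cite{Chv} proved that trees are $K_m$-good, and Burr, Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{BEFRS} showed that some edges may be added to the tree. Zhang and Chen extended this to disjoint unions of cliques.

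\begin{theorem}[Zhang and Chen~\cite{ZC}]
For $m\ge2$ and $t\ge1$ there is $c>0$ such that, for large $n$ and $1\le k\le cn^{2/(m-1)}$, every connected graph with $n$ vertices and $n+k-2$ edges is $tK_m$-good.
\end{theorem}

In the last case of their trichotomy, a vertex carrying many leaves is placed at the center of a red star. In a denser graph, many vertices may share a large neighborhood. The star is then replaced by the \emph{book} $B_{k,n}$, which consists of a $K_k$ joined to $n-k$ independent vertices. Nikiforov and Rousseau~\cite{NR04,NR09} proved that large books are $K_m$-good, as are large connected graphs with bounded degeneracy and small separators. Their bounds are of tower type, and they asked how large $n$ must be in terms of $k$.

\begin{theorem}[Fox, He, and Wigderson~\cite{FHW}]\label{fhw}
If $k,m\ge2$ and $n\ge 2^{k^{10m}}$, then $B_{k,n}$ is $K_m$-good.
\end{theorem}

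The exponential dependence on $k$ is a barrier even for $m=3$, and even if we only want a Ramsey number linear in $n$. Call two disjoint vertex sets \emph{anticomplete} if no edge joins them. We need anticomplete sets of sizes $\Omega(N)$ and $k$ in every triangle-free graph on $N$ vertices. The standard argument finds a $K_{k,k}$ and observes that no vertex has neighbors in both of its sides. It gives $k$ of order $\log N/\log\log N$, and to our knowledge no bound exceeding $\log N$ was known.

In connection with the Erd\H{o}s--Hajnal conjecture, Conlon, Fox, and Sudakov~\cite[Problem 3.13]{CFS} asked for polynomial bounds in problems of this kind. Chudnovsky, Fox, Scott, Seymour, and Spirkl~\cite{CFSSS} obtained them for a large class of forbidden graphs, and singled out the triangle as a case that their method does not reach. Our main result is an exponential improvement for the triangle.

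\begin{theorem}\label{main}
For every $\eps>0$ and all sufficiently large $N$, every triangle-free graph on $N$ vertices has anticomplete sets $A,B$ with
\[
|A|\ge\left(\tfrac12-\eps\right)N\quad\text{and}\quad |B|\ge\exp\big((\log N)^{1/11}\big).
\]
\end{theorem}

Balanced complete bipartite graphs show that $1/2$ is best possible. Theorem~\ref{main} yields an asymptotic form of the Nikiforov--Rousseau theorem with quasi-polynomial bounds, for every $3$-chromatic graph and in particular for $tK_3$. We write $\operatorname{tw}(G)$ for the treewidth of $G$.

\begin{theorem}\label{ramsey}
Let $\chi(H)=3$ and $\eps>0$, and let $d$ be sufficiently large. If $G$ is a $d$-degenerate graph on $n$ vertices with $\operatorname{tw}(G)+1\le n\exp(-(\log d)^{12})$, then
\[
r(G,H)\le(2+\eps)n.
\]
\end{theorem}

An $n$-vertex graph with no $K_p$ minor has degeneracy $O(p\sqrt{\log p})$~\cite{Kos,Tho} and treewidth at most $p^{3/2}\sqrt n$~\cite{AST}. Taking $d=\lceil\exp(2(\log n)^{1/13})\rceil$ and using Lemma~\ref{burr}, we obtain the following.

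\begin{corollary}\label{minor}
Fix $H$ with $\chi(H)=3$. If $G$ is a connected $n$-vertex graph with no $K_p$ minor, where $p\le\exp((\log n)^{1/13})$, then $r(G,H)=(2+o(1))n$.
\end{corollary}

Thus $B_{k,n}$ is asymptotically $K_3$-good as soon as $n$ is quasi-polynomial in $k$. The error term cannot be dropped; see the remark in Section~\ref{s5}. To calibrate Theorem~\ref{main}, we also include a construction showing that its bound has the right shape and cannot be made polynomial.

\begin{proposition}\label{sharp}
For every $\eps>0$ there is $C$ such that, for all large $N$, some triangle-free graph on $N$ vertices has no anticomplete sets $A,B$ with $|A|\ge\eps N$ and $|B|\ge\exp(C(\log N)^{3/4})$.
\end{proposition}

To prove Theorem~\ref{main}, we assume that every $k$-set dominates more than half of the graph and look for a triangle. The method of Kelley and Meka~\cite{KM}, in the form given by Kelley, Lovett, and Meka~\cite{KLM}, finds one among three sets if all three pairs are dense and two of them admit no density increment. The difficulty is to find such sets. Density increments make the sets small, and our assumption says nothing about the edges between two small sets.

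We therefore work with a random walk $X,Y,Z,X'$ and attach to each step a label that records its density increments. The key Lemma~\ref{reply} shows that the label of the last step can be transferred from $X'$ to $X$, and that the three labels do not disturb one another. Conditioning on the labels then gives the three sets.

Section~\ref{s2} proves the key lemma, and Section~\ref{s3} contains three further lemmas. Theorems~\ref{main} and~\ref{ramsey} are proved in Sections~\ref{s4} and~\ref{s5}, and Proposition~\ref{sharp} in Section~\ref{s6}.

We close with some notation. Logarithms are natural, and random variables take finitely many values. We write $I$ for mutual information, $D$ for relative entropy, and $\|\cdot\|$ for the $L^1$-norm of a signed measure; see~\cite{CK} for background. The conditional law of $U$ given $V$ is $P_{U|V}$, defined arbitrarily on values of probability zero. In Sections~\ref{s2}--\ref{s4} we let $N\to\infty$ and put
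\[
k=\big\lceil\exp((\log N)^{1/11})\big\rceil,\qquad \ell=3\log k,\qquad \tau=\log\ell,\qquad q=2\lceil 2\tau\ell\rceil .
\]
An event holds \emph{whp} if its probability is $1-o(1)$.

\section{The reply lemma}\label{s2}

We say that $U$ is \emph{generated from} $V$ if it is a function of $V$ and fresh randomness. Only joint laws matter, so a statement about all variables generated from $V$ applies to any $U$ which, given $V$, is independent of the other variables in that statement.

Write $U\approx U'$ if the two laws are at distance $o(1)$. We use $\perp$ for \emph{approximate} independence: $U\perp V\mid W$ means $\E\|P_{U|V,W}-P_{U|W}\|=o(1)$. This relation is symmetric and is preserved under $\approx$. By the triangle inequality, $U\perp(V,V')\mid W$ holds exactly when $U\perp V\mid W$ and $U\perp V'\mid V,W$. We need four standard facts.
\begin{enumerate}
\item[(F1)] If $I(U;V\mid W)=o(1)$, then $U\perp V\mid W$, by Pinsker's inequality.
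\item[(F2)] Applying the same random map to both sides preserves $\approx$. If $(U,V)\approx(U',V')$, then $\E\|P_{U|V}(\cdot|V)-P_{U'|V'}(\cdot|V)\|=o(1)$, and so $P_{U|V}(U|V)\le2P_{U'|V'}(U|V)$ whp.
\item[(F3)] If $I(U;V\mid W)\le L$ and $L\ge1$, then $P_{U|V,W}(U|V,W)\le e^{\tau L}P_{U|W}(U|W)$ whp. This is Markov's inequality, since the negative part of a log-likelihood ratio has mean at most $1$.
\item[(F4)] If $U$ is generated from $(V,W)$, then by the chain rule
\[
I(V;V'\mid W,U)=I(V;V'\mid W)-I(U;V'\mid W).
\]
\end{enumerate}

We shall often choose an auxiliary variable that optimizes some expression. Up to a constant, each such expression is an average, over the values of the variable, of a continuous function of the corresponding conditional law. By Carath\'eodory's theorem we may bound the number of values, and then the optimum exists by compactness. When there are two nested variables, we bound first the inner one and then the outer one.

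In the next lemma, $B$ asks a question $S$ and $A$ gives a short reply $T$. If short statements made by $A$ alone reveal nothing about $B$, and the question looks random, then the reply reveals nothing either. It is essential that condition~(3) does not involve the information $L'$ in the question. The use of repeated samples in the proof is related to correlation rounding~\cite{RT}.

\begin{lemma}\label{reply}
Let $L,L'\ge1$ and $I(A;B\mid C)\le2\ell$. Let $S$ be generated from $(B,C)$, with $I(S;B\mid C)\le L'$, and let $T$ be generated from $(A,S,C)$ by a conditional law $Q$. Assume the following.
\begin{enumerate}[(1)]
\item For some conditional law $Q_0$, whp $Q(T|A,S,C)\le e^LQ_0(T|S,C)$.
\item If $U$ is generated from $(B,C)$ and $I(U;B\mid C)\le2\tau\ell L'$, then $U\perp S\mid C$.
\item If $M$ is generated from $(A,C)$ and $I(M;A\mid C)\le2\tau^2\ell L^2$, then $M\perp B\mid C$.
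\end{enumerate}
Then $T\perp B\mid S,C$.
\end{lemma}

\begin{proof}
Replace $T$ by a new symbol whenever the inequality in (1) fails, and average $Q_0$ with the point mass at that symbol. We may thus assume that $Q\le2e^LQ_0$ everywhere. It follows that
\begin{equation}\label{short}
I(T;A\mid S,C,W)\le2L
\end{equation}
for every joint law of $(A,S,C,W)$, provided $T$ is then generated by $Q$.

Generate $S^\circ$ from $C$ alone by $P_{S|C}$, and $T^\circ$ from $(A,S^\circ,C)$ by $Q$. Among the variables $M$ generated from $(A,C)$, choose one that maximizes
\[
I(M;T^\circ\mid S^\circ,C)-\frac{I(M;A\mid C)}{\tau^2\ell L}.
\]
The maximum is nonnegative, and the first term is at most $2L$ by \eqref{short}. Hence (3) applies and gives $M\perp B\mid C$. If $U$ is another variable generated from $(A,C)$, then comparing $M$ with $(M,U)$ and using (F4) gives
\begin{equation}\label{stable}
I(U;T^\circ\mid S^\circ,M,C)\le\frac{I(U;A\mid C)}{\tau^2\ell L}.
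\end{equation}

Let $t=\lceil\tau\ell\rceil$, and take copies $(S_1,T_1),\dots,(S_t,T_t)$ of $(S,T)$ that are independent given $(A,B,C)$. Reveal $M,S_1,T_1,\dots,S_t,T_t$ in turn. By (F4), the conditional mutual information of $A$ and $B$ never increases. Since it starts at most at $2\ell$, there is an $i$ such that $U=(S_1,T_1,\dots,S_{i-1},T_{i-1})$ satisfies
\begin{equation}\label{pin}
I(T_i;B\mid S_i,U,M,C)\le2\ell/t=o(1).
\end{equation}

Write $S_{<i}=(S_1,\dots,S_{i-1})$. We have $I(S_{<i};A\mid C)\le2\ell$, so \eqref{short} gives $I(U;A\mid C)\le2\ell+2tL$. Thus \eqref{stable} shows that $T^\circ\perp U\mid S^\circ,M,C$. Moreover, $I(A,S_{<i};B\mid C)\le2\ell+(t-1)L'$, so (2) gives $(A,S_{<i},S_i,C)\approx(A,S_{<i},S^\circ,C)$. Generating $M$ and the replies on both sides, we get
\[
(U,M,S_i,T_i,C)\approx(U,M,S^\circ,T^\circ,C).
\]
Hence $T_i\perp U\mid S_i,M,C$. Together with \eqref{pin}, this yields $T_i\perp B\mid S_i,M,C$.

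Finally, $S_i$ is generated from $(B,C)$, so $M\perp B\mid C$ implies $M\perp B\mid S_i,C$. The last two relations give $(M,T_i)\perp B\mid S_i,C$, which proves the lemma.
\end{proof}

\section{Additional lemmas}\label{s3}

Throughout this section $\Gamma=(V,E)$ is a graph on $N$ vertices. The first lemma turns domination into a random step that forgets every short description of its starting point. In the language of pseudorandomness, it turns a disperser into an extractor.

\begin{lemma}\label{walk}
Fix $\eps>0$. Suppose that for every $k$-set $B\subseteq V$, at least $(1/2+2\eps)N$ vertices have a neighbor in $B$. Then there is a pair $(X,Y)$ of random vertices, each uniform on $V$, such that
\begin{enumerate}[(1)]
\item $I(X;Y)\le\ell$;
\item $U\perp Y$ whenever $U$ is generated from $X$ and $I(U;X)\le\ell^{9.1}$;
\item $\Pr(XY\in E\mid X)\ge1/2+\eps$ whp.
\end{enumerate}
\end{lemma}

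\begin{proof}
Put $p=k^{-2}$ and $R=\ell^{9.1}$. Let $X$ and $y$ be independent uniform vertices. For $U$ generated from $X$, let $d_U(y)=p+\Pr(Xy\in E\mid U,y)$. Choose $U_0$ to minimize
\[
\E\log d_{U_0}(y)+I(U_0;X)/(\tau R).
\]
Since $p\le d_U\le1+p$, we have $I(U_0;X)\le\tau R\ell$.

Let $U$ be generated from $X$ with $I(U;X)\le R$, and put $\theta=d_{(U_0,U)}(y)/d_{U_0}(y)$. Then $\E\theta=1$, and minimality gives $\E\log(1/\theta)\le1/\tau$. Pinsker's inequality shows that $\E|\theta-1|=o(1)$. Define
\[
w(x,y)=\E\left[\frac{p+\one_{xy\in E}}{d_{U_0}(y)}\ \middle|\ X=x\right].
\]
Then $0\le w\le2k^2$ and $\E_xw(x,y)=1$ for every $y$. Also $\E[w(X,y)\mid U,y]=\E[\theta\mid U,y]$, so
\begin{equation}\label{ext}
\E\,\big|\E[w(X,y)\mid U,y]-1\big|=o(1).
\end{equation}
Let $\bar w(x)=\E_yw(x,y)$. Taking for $U$ the indicator of $\bar w(X)>1$, we get $\E|\bar w(X)-1|=o(1)$.

Next let $g(x)=\E_y[w(x,y)\one_{xy\in E}]$, and take for $U$ the indicator of $g(X)<1/2+3\eps/2$. Since $\tau^2R\ell=o(\log N)$, (F3) shows that whp the law of $X$ given $(U_0,U)$ puts mass $1-o(1)$ on atoms of size at most $N^{-1/2}$. In that case, $2k$ independent samples from this law contain $k$ distinct vertices whp. A vertex $y$ with $d_{(U_0,U)}(y)\le k^{-3/2}$ has a neighbor among the samples with probability $o(1)$. By the hypothesis, therefore, $d_{(U_0,U)}(y)>k^{-3/2}$ for at least $(1/2+2\eps-o(1))N$ vertices $y$. Consequently
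\[
\E[Ug(X)]\ge\E\left[U\theta\left(1-\frac p{d_{(U_0,U)}(y)}\right)\right]\ge\left(\tfrac12+2\eps\right)\E U-o(1).
\]
By the definition of $U$, this forces $\E U=o(1)$.

It remains to correct the marginals. The function $w'(x,y)=(1-1/k)w(x,y)/\max\{1,\bar w(x)\}$ has row means $1-a(x)$ and column means $1-b(y)$, where $a$ and $b$ take values in $[1/k,1]$ and have the same mean $\delta=o(1)$. Then $f(x,y)=w'(x,y)+a(x)b(y)/\delta$ has all row and column means equal to $1$. Moreover $f\le k^3$ and $\E|f-w|=o(1)$. Let $(X,Y)$ have law $f/N^2$. The bound on $f$ gives (1), equation~\eqref{ext} gives (2), and the estimate for $g$ gives (3).
\end{proof}

Call a pair $(X,Y)$ \emph{$\kappa$-stable} if $I(X;Y\mid T)+\kappa I(T;X,Y)\ge I(X;Y)$ for every $T$ generated from $(X,Y)$. A stable pair has no density increment on a large rectangle. This is a form of Nair's characterization of hypercontractivity~\cite{Nair}, and we include the short proof. Our stable pairs play the role of the pieces in the decomposition of~\cite{AFKLM}.

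\begin{lemma}\label{spread}
Let $(X,Y)$ be $\kappa$-stable, and let $f$ be the density of $P_{X,Y}$ with respect to $P_X\otimes P_Y$. If $\mu\le e^LP_X$ and $\mu'\le e^LP_Y$ are nonnegative measures of mass at most $1$, then
\[
\sum_{x,y}f(x,y)\mu(x)\mu'(y)\le e^{2\kappa L}.
\]
\end{lemma}

\begin{proof}
By the chain rule, stability says that $I(T;X)+I(T;Y)\le(1+\kappa)I(T;X,Y)$. Put $a=e^{-L}\mu/P_X$, $b=e^{-L}\mu'/P_Y$ and $m=\E[a(X)b(Y)]$. We may assume $m>0$. Let $T$ be a bit that equals $1$ with probability $\theta a(X)b(Y)$, and let $\nu$ be the law of $(X,Y)$ given $T=1$. Letting $\theta\to0$ and comparing first-order terms gives
\[
D(\nu_X\|P_X)+D(\nu_Y\|P_Y)\le(1+\kappa)D(\nu\|P_{X,Y}).
\]
Let $\sigma=\E_\nu\log(ab)\le0$. The right side equals $(1+\kappa)(\sigma-\log m)$. By Jensen's inequality, the left side is at least $\sigma-\log\E a(X)-\log\E b(Y)\ge\sigma+2L$. Hence $m\le e^{-2L/(1+\kappa)}$, and the sum in the lemma is $e^{2L}m\le e^{2\kappa L}$.
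\end{proof}

Two probability measures $\mu,\mu'$ on $V$ are \emph{$\delta$-linked} if there is a function $f:V^2\to[0,e^q]$, vanishing outside the edges, with the following properties for independent $x\sim\mu$ and $y\sim\mu'$. First, $\E f\ge1-\delta$. Second,
\begin{equation}\label{link}
\E[f(x,y)a(x)b(y)]\le1+\delta\quad\text{whenever } 0\le a,b\le e^{20q^2}\text{ and }\E a,\E b\le1.
\end{equation}
The next lemma and its proof are an adaptation of the mixing theorem of Kelley, Lovett, and Meka~\cite{KLM}.

\begin{lemma}\label{mix}
Suppose that $\mu_1$ is $\delta$-linked to both $\mu_2$ and $\mu_3$, where $\delta=o(1)$. Then there are sets $V_2,V_3$ with $\mu_i(V_i)=1-o(1)$ such that the pairs in $V_2\times V_3$ with no common neighbor have $\mu_2\otimes\mu_3$-measure at most $e^{-2q}$.
\end{lemma}

\begin{proof}
Let $f$ link $\mu_1$ to $\mu_2$. Put $d(y)=\E_xf(x,y)$ and $V_2=\{y:d(y)\ge0.99\}$. By \eqref{link} with $a=1$ and $b=\one_{V_2}/(\mu_2(V_2)+1/q)$,
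\[
1-\delta\le0.99(1-\mu_2(V_2))+(1+\delta)(\mu_2(V_2)+1/q).
\]
Hence $\mu_2(V_2)=1-o(1)$.

Let $f_0(x,y)=f(x,y)/d(y)-1$ for $y\in V_2$, and let $f_0=0$ otherwise. Put $u(y,y')=\E_xf_0(x,y)f_0(x,y')$. Then $0\le1+u\le2e^q$. All moments of $u$ are nonnegative, since
\[
\E u^i=\E_{x_1,\dots,x_i}\Big(\E_y\prod_{j\le i}f_0(x_j,y)\Big)^2.
\]
Fix $y\in V_2$ and put $a=f(\cdot,y)/d(y)$. If $u(y,y')>0.02$, then $\E_xa(x)f(x,y')>1.009$. By \eqref{link}, such $y'$ have measure less than $e^{-20q^2}$. Therefore
\[
16^q\,\E u^q\le\binom{16q}{q}\E u^q\le\E(1+u)^{16q}\le1.02^{16q}+(2e^q)^{16q}e^{-20q^2}\le2^q.
\]
Define $V_3$ and $h_0$ in the same way from a function linking $\mu_1$ to $\mu_3$. By the Cauchy--Schwarz inequality,
\[
\E_{y,z}\big(\E_xf_0(x,y)h_0(x,z)\big)^q
=\E_{x_1,\dots,x_q}\Big[\E_y\prod_jf_0(x_j,y)\cdot\E_z\prod_jh_0(x_j,z)\Big]\le8^{-q}.
\]
If $(y,z)\in V_2\times V_3$ has no common neighbor, then $\E_xf_0(x,y)h_0(x,z)=-1$. Since $q$ is even and $8>e^2$, the lemma follows.
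\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem fails, with $3\eps$ in place of $\eps$, for a sequence of triangle-free graphs $\Gamma$ with $N\to\infty$. Then Lemma~\ref{walk} applies. Let $X,Y,Z,X'$ be a Markov chain in which each consecutive pair has the law given by that lemma. Let $e_1,e_2,e_3$ indicate that $XY$, $YZ$, $ZX'$, respectively, are edges.

We label the three steps in reverse order. Each label minimizes a nonnegative expression. In each case the minimum is at most $2\ell$, as we see by taking the new variables to be constant: by (F4), only the edge indicator can raise the conditional mutual information of a step above $\ell$, and it does so by at most $\log2$.

\medskip\noindent\textbf{The third step.}
Generate $J_Z$ from $Z$ and $W_3$ from $(J_Z,Z,X')$, and put $\gamma=(J_Z,e_3,W_3)$. Choose $J_Z$ and $W_3$ to minimize
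\[
I(Z;X'\mid\gamma)+\ell^{-3.03}I(\gamma;Z,X'\mid J_Z)+\ell^{-8.07}I(J_Z;Z).
\]
Then
\begin{equation}\label{g1}
I(Z;X'\mid\gamma)\le2\ell,\quad I(\gamma;Z,X'\mid J_Z)\le2\ell^{4.03},\quad I(J_Z;Z)\le2\ell^{9.07}.
\end{equation}
We may refine $W_3$ on any single value of $\gamma$, so $(Z,X')$ is $\ell^{-3.03}$-stable given each value of $\gamma$. If $U$ is generated from $(Z,J_Z)$, we may also replace $J_Z$ by $(J_Z,U)$. By (F4), this does not increase the first mutual information, and it lowers the second by $I(U;\gamma\mid J_Z)$. Hence
\begin{equation}\label{g2}
I(U;\gamma\mid J_Z)\le\ell^{-5.04}I(U;Z\mid J_Z).
\end{equation}

\medskip\noindent\textbf{The second step.}
Generate $J_Y$ from $Y$ and $W_2$ from $(Y,J_Y,J_Z,e_2)$, and put $\beta=(J_Y,J_Z,e_2,W_2)$. Choose $J_Y$ and $W_2$ to minimize
\[
I(Y;Z\mid\beta)+\ell^{-7.05}I(\beta;Y\mid J_Y)+\ell^{-8.07}I(J_Y;Y).
\]
Then
\begin{equation}\label{b1}
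I(Y;Z\mid\beta)\le2\ell,\quad I(J_Y;Y)\le2\ell^{9.07},\quad I(Y,\beta;Z\mid J_Z)\le\ell+1,
\end{equation}
where the last bound holds because the left side equals $I(Y,e_2;Z\mid J_Z)$. If $M$ is generated from $(Y,\beta)$, we may replace $W_2$ by $(W_2,M)$. We may also replace $J_Y$ by $(J_Y,X)$. By (F4), these two comparisons give
\begin{equation}\label{b2}
I(M;Z\mid\beta)\le\ell^{-7.05}I(M;Y\mid\beta)
\end{equation}
and
\begin{equation}\label{b3}
I(X;\beta\mid J_Y)\le\ell^{-1.02}I(X;Y\mid J_Y)=o(1).
\end{equation}

\medskip\noindent\textbf{Closing the walk.}
Generate $\tg$ from $(J_Z,X)$ by the conditional law $P_{\gamma|J_Z,X'}$, with $X$ in place of $X'$. Where this law is undefined, use $P_{\gamma|J_Z}$. Let $\tilde e_3$ be the edge indicator recorded in $\tg$.

\begin{claim}\label{close}
We have $(X,\tg)\approx(X',\gamma)$ and $(Y,\beta,\tg)\approx(Y,\beta,\gamma)$.
\end{claim}

\begin{proof}
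By \eqref{g1} and Lemma~\ref{walk}(2), $J_Z\perp X'$. The same lemma, applied to $(Y,Z)$, gives $X\perp Z$ and hence $X\perp J_Z$. Thus $(J_Z,X)\approx(J_Z,X')$, and the first assertion follows from (F2).

Apply Lemma~\ref{reply} with $(A,B,S,T)=(X,Y,J_Z,\tg)$, constant $C$, $L=\ell^{4.04}$ and $L'=\ell$. Condition (1) holds with $Q_0=P_{\gamma|J_Z}$, by \eqref{g1}, (F3) and the first assertion. Condition (2) follows from Lemma~\ref{walk}(2) for $(Y,Z)$. Condition (3) follows from Lemma~\ref{walk}(2) for $(X,Y)$, since $2\tau^2\ell^{9.08}\le\ell^{9.1}$. We obtain $\tg\perp Y\mid J_Z$.

Given $(Y,J_Z)$, the variable $\beta$ is independent of $(X,\tg)$. Hence $\tg\perp(Y,\beta)\mid J_Z$. By \eqref{g2} and \eqref{b1}, also $\gamma\perp(Y,\beta)\mid J_Z$. Since $(J_Z,\tg)\approx(J_Z,\gamma)$, the second assertion follows.
\end{proof}

The next claim is where the constant $1/2$ enters.

\begin{claim}\label{marks}
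$\Pr(e_1=e_2=\tilde e_3=1)\ge\eps/2-o(1)$.
\end{claim}

\begin{proof}
Let $\phi(x)$ be the probability that $\tilde e_3=1$ when $\tg$ is generated from $(J_Z,x)$ and $J_Z$ has its unconditional law. As $I(X,e_1;Y)\le\ell+1$, Lemma~\ref{walk}(2) gives $(X,e_1)\perp J_Z$. So every event $F$ determined by $(X,e_1)$ satisfies
\[
\Pr(F,\ \tilde e_3=1)=\E[\one_F\,\phi(X)]+o(1).
\]
In particular $\E\phi(X)\ge1/2+\eps-o(1)$, because $\tilde e_3\approx e_3$. Lemma~\ref{walk}(3) for $(Y,Z)$ gives $\Pr(F,\ e_2=0)\le\Pr(F)/2+o(1)$. Now take $F=\{e_1=1,\ \phi(X)\ge1/2\}$. Using Lemma~\ref{walk}(3) once more, we see that the probability in the claim is at least
\[
\E\big[\one_F(\phi(X)-\tfrac12)\big]-o(1)\ge\tfrac12\,\E\max\{\phi(X)-\tfrac12,0\}-o(1)\ge\tfrac\eps2-o(1).\qedhere
\]
\end{proof}

\noindent\textbf{The first step.}
By (F4), $I(X;Y\mid\beta,\tg)\le\ell$. Generate $W_1$ from $(X,Y,\beta,\tg)$, and put $\alpha=(e_1,W_1)$ and $\omega=(\alpha,\beta,\tg)$. Choose $W_1$ to minimize
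\[
I(X;Y\mid\omega)+\ell^{-2.01}I(\alpha;X,Y\mid\beta,\tg).
\]
Then $(X,Y)$ is $\ell^{-2.01}$-stable given each value of $\omega$, and
\begin{equation}\label{a1}
I(X;Y\mid\omega)\le2\ell,\qquad I(\alpha;X,Y\mid\beta,\tg)\le2\ell^{3.01}.
\end{equation}
Finally, generate $\alpha^*$ from $(Y,\beta,\gamma)$ by the conditional law $P_{\alpha|Y,\beta,\tg}$, with $\gamma$ in place of $\tg$. Put $\omega^*=(\alpha^*,\beta,\gamma)$. By Claim~\ref{close},
\begin{equation}\label{same}
(Y,\omega^*)\approx(Y,\omega).
\end{equation}

\begin{claim}\label{indep}
$\alpha^*\perp Z\mid\beta,\gamma$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{reply} with $(A,B,C,S,T)=(Y,Z,\beta,\gamma,\alpha^*)$, $L=\ell^{3.02}$ and $L'=2\ell^{4.03}$. Given $(Z,J_Z)$, the variable $\gamma$ is independent of $(Y,\beta)$. Thus it can be generated from $(Z,\beta)$, and $I(\gamma;Z\mid\beta)\le I(\gamma;Z\mid J_Z)\le L'$.

Condition (1) holds with $Q_0=P_{\alpha|\beta,\tg}$, by \eqref{a1}, (F3) and \eqref{same}. For $U$ as in condition (2), equations \eqref{g2} and \eqref{b1} give
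\[
I(U;\gamma\mid\beta)\le I(U,\beta;\gamma\mid J_Z)\le\ell^{-5.04}\big(\ell+1+4\tau\ell^{5.03}\big)=o(1).
\]
For $M$ as in condition (3), equation \eqref{b2} gives $I(M;Z\mid\beta)\le2\tau^2\ell^{-0.01}=o(1)$.
\end{proof}

To each value $(a,b,c)$ of $\omega$ we attach three probability measures on $V$:
\[
\mu_1=P_{X|\omega}(\cdot|a,b,c),\qquad\mu_2=P_{Y|\omega}(\cdot|a,b,c),\qquad\mu_3=P_{Z|\beta,\gamma}(\cdot|b,c).
\]

\begin{claim}\label{linked}
For some $\delta=o(1)$, the following holds whp over $\omega$. If $e_1=\tilde e_3=1$, then $\mu_1$ is $\delta$-linked to both $\mu_2$ and $\mu_3$.
\end{claim}

\begin{proof}
Take the density of $P_{X,Y|\omega}$ with respect to $\mu_1\otimes\mu_2$, and replace its values above $e^q$ by zero. The resulting function has mean $1-o(1)$ whp, by \eqref{a1} and (F3). It satisfies \eqref{link} by Lemma~\ref{spread}, since $\ell^{-2.01}q^2=o(1)$. If $e_1=1$, it vanishes outside the edges. This settles the pair $\mu_1,\mu_2$.

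For a value $c$ of $\gamma$, let $\zeta_c$ and $\xi_c$ be the laws of $Z$ and $X'$ given $\gamma=c$. Let $h_c$ be the density of their joint conditional law with respect to $\zeta_c\otimes\xi_c$, with values above $e^q$ replaced by zero. Put $L=\ell^{3.02}$. Call a pair $(\zeta,\xi)$ of nonnegative measures \emph{admissible} if both have mass at most $1$, $\zeta\le e^L\zeta_c$ and $\xi\le e^L\xi_c$. Consider the bilinear form
\[
m_c(\zeta,\xi)=\sum_{z,x}h_c(z,x)\zeta(z)\xi(x).
\]
Lemma~\ref{spread} gives $m_c\le1+o(1)$ on admissible pairs. Applying it also to $|\zeta-\zeta'|/(\|\zeta-\zeta'\|+1/\ell)$, and likewise in the second variable, we get for admissible pairs
\begin{equation}\label{lip}
|m_c(\zeta,\xi)-m_c(\zeta',\xi')|\le2\|\zeta-\zeta'\|+2\|\xi-\xi'\|+4/\ell.
\end{equation}

From now on let $c=\tg$, and put
\[
\zeta=\min\{\mu_3,e^L\zeta_c\},\qquad\xi=\min\{\mu_1,e^L\xi_c\}.
\]
These are random measures determined by $\omega$, and $\zeta$ is determined by $(\beta,c)$. Write $\simeq$ between random measures whose expected distance is $o(1)$. By (F4), \eqref{b1} and \eqref{a1},
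\[
I(Z;\beta\mid\gamma)\le\ell+1\quad\text{and}\quad I(X;\omega\mid\tg)\le\ell+2\ell^{3.01}.
\]
Hence (F2), (F3) and Claim~\ref{close} give $\zeta\simeq\mu_3$ and $\xi\simeq\mu_1$. We deduce that
\begin{equation}\label{three}
\E[\xi\mid\beta,c]\simeq\E[\xi\mid J_Y,c],\qquad\E[\zeta\mid J_Y,c]\simeq\zeta_c,\qquad\E[\xi\mid c]\simeq\xi_c.
\end{equation}
Indeed, the first relation holds because $I(X;\beta\mid J_Y,\tg)\le I(X;\beta\mid J_Y)=o(1)$, by (F4) and \eqref{b3}. For the second, $(\beta,\tg)\approx(\beta,\gamma)$ gives $\E[\mu_3\mid J_Y,c]\simeq P_{Z|J_Y,\gamma}(\cdot|J_Y,c)$. Moreover $J_Y\perp Z$ by \eqref{b1} and Lemma~\ref{walk}(2), and so $J_Y\perp Z\mid\gamma$. The third relation follows from $(X,\tg)\approx(X',\gamma)$.

For fixed $c$, averages of admissible pairs are admissible. Bilinearity, \eqref{lip} and \eqref{three} now give
\begin{align*}
\E\,m_c(\zeta,\xi)&=\E\,m_c\big(\zeta,\E[\xi\mid\beta,c]\big)\\
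&=\E\,m_c\big(\zeta,\E[\xi\mid J_Y,c]\big)+o(1)\\
&=\E\,m_c\big(\zeta_c,\E[\xi\mid J_Y,c]\big)+o(1)\\
&=\E\,m_c(\zeta_c,\xi_c)+o(1).
\end{align*}
The last expectation is $1-o(1)$, by \eqref{g1}, (F3) and $\tg\approx\gamma$. Since $m_c\le1+o(1)$, we conclude that $m_c(\zeta,\xi)=1-o(1)$ whp.

Thus the function
\[
(x,z)\longmapsto h_c(z,x)\,\frac{\xi(x)}{\mu_1(x)}\,\frac{\zeta(z)}{\mu_3(z)},
\]
with $0/0=0$, has mean $1-o(1)$ under $\mu_1\otimes\mu_3$ whp. It is at most $e^q$, and it vanishes outside the edges if $\tilde e_3=1$. It satisfies \eqref{link} by Lemma~\ref{spread}, since $\ell^{-3.03}(L+20q^2)=o(1)$.
\end{proof}

Let $\mathcal G$ be the set of values of $\omega$ for which all three edge indicators equal $1$ and $\mu_1$ is $\delta$-linked to $\mu_2$ and $\mu_3$. By Claims~\ref{marks} and~\ref{linked} and by \eqref{same},
\begin{equation}\label{positive}
\Pr(\omega^*\in\mathcal G)\ge\eps/2-o(1).
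\end{equation}
For each value in $\mathcal G$, take the sets $V_2,V_3$ from Lemma~\ref{mix}. As $\Gamma$ is triangle-free, the edges in $V_2\times V_3$ have $\mu_2\otimes\mu_3$-measure at most $e^{-2q}$.

Now suppose that $\omega^*\in\mathcal G$, and use the measures and sets attached to the value of $\omega^*$. Then $YZ$ is an edge, because $\beta$ records $e_2$. By \eqref{same} and Claim~\ref{indep}, the laws of $Y$ and $Z$ given $\omega^*$ are at expected distance $o(1)$ from $\mu_2$ and $\mu_3$. By (F4) and \eqref{b1}, $I(Y;Z\mid\omega^*)\le2\ell$. Hence, outside an event of probability $o(1)$, we have $(Y,Z)\in V_2\times V_3$ and
\[
P_{Y,Z|\omega^*}(Y,Z|\omega^*)\le4e^{2\tau\ell}\mu_2(Y)\mu_3(Z)\le e^q\mu_2(Y)\mu_3(Z).
\]
It follows that $\Pr(\omega^*\in\mathcal G)\le e^q\cdot e^{-2q}+o(1)=o(1)$, contrary to \eqref{positive}.
\end{proof}

\section{Proof of Theorem~\ref{ramsey}}\label{s5}

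We first deduce a version of Theorem~\ref{main} for graphs with few triangles.

\begin{lemma}\label{density}
Fix $\eps>0$, let $k$ be sufficiently large, and put $m=\lceil\exp((\log k)^{11})\rceil$. Every graph with $N$ vertices and at most $N^3/(4m^3)$ triangles has sets $A,B$, not necessarily disjoint, such that $|A|\ge(1/2-\eps)N$, $|B|\ge N/(8m^2)$, and each vertex of $B$ has at most $2N/k$ neighbors in $A$.
\end{lemma}

\begin{proof}
Call a $k$-tuple of vertices \emph{rich} if at least $(1/2-\eps)N$ vertices have no neighbor in it. Sample vertices $v_1,\dots,v_m$ uniformly and independently, and join $i,j\in[m]$ when $v_iv_j$ is an edge. With probability at least $3/4$, this graph is triangle-free. In that case Theorem~\ref{main} gives $k$ indices that are anticomplete to at least $(1/2-\eps/2)m$ others. By Hoeffding's inequality, the probability that this happens for some tuple that is not rich is at most $m^ke^{-\eps^2m/2}\le1/4$. Hence a random $k$-tuple is rich with probability at least $m^{-k}/2$.

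For a rich tuple, let $A_i$ be the set of vertices with no neighbor among its first $i$ terms. Then $|A_i|\ge(1/2-\eps)N$ for all $i$. For at least $k/2$ values of $i$, the $i$th term has at most $2N/k$ neighbors in $A_{i-1}$. If the lemma fails, there are fewer than $N/(8m^2)$ choices for each such term. A random tuple is then rich with probability at most $2^k(8m^2)^{-k/2}<m^{-k}/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramsey}]
Assume $\eps\le1$. Put $h=|V(H)|$, $k=d^{2h+5}$ and $N=\lfloor(2+\eps)n\rfloor$, and let $m$ be as in Lemma~\ref{density}. Thus $\log m=O((\log d)^{11})$, while $\log n\ge(\log d)^{12}$. Consider a coloring of $K_N$ with no blue $H$.

Erd\H{o}s~\cite{Erd} proved that a $3$-uniform hypergraph with no complete tripartite subhypergraph with parts of size $h$ has $O(N^{3-1/h^2})$ edges. This bounds the number of blue triangles, so Lemma~\ref{density} applies to the blue graph, with $\eps/20$ in place of $\eps$. We obtain $A$ and $B$ with $|A|\ge(1+\eps/3)n$. Shrink $B$ to size $\lceil N/(8m^2)\rceil$ and remove it from $A$.

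Call a set $U$ \emph{thin} if each of its vertices has at most $|U|/d^2$ blue neighbors in $U$. Every set $U$ has a thin subset of size at least $d^{-2h}|U|$. Indeed, if $U$ is not thin we pass to a large blue neighborhood, and we cannot do so $h$ times. So $B$ contains a thin set $A_0$ with $|A_0|\ge d^{-2h}|B|$. Similarly, all but at most $n/d$ vertices of $A$ can be covered by disjoint thin sets $A_1,\dots,A_s$, each of size at least $nd^{-2h-1}$. Their total size is at least $(1+\eps/4)n$.

Each vertex of $A_0$ has at most $2N/k\le|A_i|/d^2$ blue neighbors in $A_i$ for $i\ge1$. Call a vertex of $A$ \emph{forbidden} if it has more than $|A_0|/d^2$ blue neighbors in $A_0$. There are at most $2Nd^2/k\le6|A_i|/d^2$ forbidden vertices.

Let $t=d^{2h+2}$ and take a rooted tree decomposition of $G$ of minimum width. Repeatedly delete the vertices of a lowest bag whose subtree covers more than $n/t$ remaining vertices, and set those vertices aside. This gives a set $S$ with $|S|\le t(\operatorname{tw}(G)+1)\le|A_0|/2$ such that every component of $G-S$ has at most $n/t\le|A_i|/d$ vertices, for all $i\ge1$. Assign $S$ to $A_0$. Assign the components greedily to $A_1,\dots,A_s$ so that $A_i$ receives at most $(1-2/d)|A_i|$ vertices. This is possible because $(1-3/d)(1+\eps/4)>1$.

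Embed $G$ in an order in which each vertex has at most $d$ earlier neighbors, avoiding forbidden vertices. If the current vertex is assigned to $A_i$, then blue edges to the images of its earlier neighbors exclude at most $|A_i|/d$ places. Since $1/d+6/d^2<2/d$, an unused place remains. We obtain a red $G$.
\end{proof}

\noindent\textbf{Remark}. Exact goodness fails in the range of Corollary~\ref{minor}. Let $n$ be even, $a=\lfloor2\log_2n\rfloor+1$ and $2a\le k\le n$. Take two sets of size $n$, each with a blue perfect matching. Between any two matching edges on opposite sides, color one of the two perfect matchings blue at random. Color all other edges red. There is no blue triangle. As $n^{2a}2^{-a^2}<1$, we may assume that any two $a$-sets on opposite sides are joined by a blue edge. A red $K_k$ has $a$ vertices on one side. They send blue edges to their $a$ partners and to more than $n-a$ vertices on the other side. Hence $r(B_{k,n},K_3)>2n$.

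\section{Proof of Proposition~\ref{sharp}}\label{s6}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Assume $\eps\le1$ and put $\eta=\eps/11$. Let $a$ be the least integer with $2^{\eta a^4/5}\ge N$, and put
\[
s=a^2,\qquad m=8a^3,\qquad R=\eta a^4,\qquad b=a^5.
\]
We use four kinds of objects, each with the uniform measure:
\begin{itemize}
\item affine maps $x:\F_2^s\to\F_2^m$;
\item tuples $y=(i,w_1,\dots,w_s)$ with $i\in[a]$ and $w_j\in\F_2^m$;
\item tuples $z=(z_1,\dots,z_a)$ of affine maps $\F_2^m\to\F_2^a$;
\item pairs $t=(j,T)$, where $j\in[b^3]$ and $T$ is a list of $b$ elements of $[b^3]$.
\end{itemize}
Write $z\to y$ if $z_i$ vanishes at $w_1,\dots,w_s$. Write $y\to x$ if some $w_j$ lies in the image of $x$. Write $x\to z$ if none of $z_1,\dots,z_a$ has a zero in the image of $x$. These three relations cannot hold together. Finally, write $(j,T)\to(j',T')$ if $j'\in T$ and $T\cap T'=\emptyset$.

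\begin{claim}\label{disp}
Consider one of the four relations $u\to v$, and let $\nu$ be a law for $u$ with density at most $2^R$. Then $\nu\{u:u\to v\}\ge2^{-2m}$, except for a proportion of the $v$ that is at most $7\eta+o(1)$ for $z\to y$ and is $o(1)$ for the other three relations.
\end{claim}

\begin{proof}
\emph{The relation $z\to y$.} Measured in bits, the relative entropies of the $z_i$ from the uniform law sum to at most $R$. So for all but $7\eta a$ indices $i$, this entropy is at most $m/50$. Fix such an $i$. After conditioning on an event of probability at least $1/2$, the law of $z_i$ has density at most $2^{m/10+1}$. Two independent samples from this law together map onto $\F_2^{2a}$, except with probability at most $2^{m/5+2}2^{2a-m}\le2^{-m/2}$. Hence the probability that $z_i$ vanishes at $w_1,\dots,w_s$, as a function of these points, has first moment $2^{-as}+O(2^{-m/2})$ and second moment $2^{-2as}+O(2^{-m/2})$. As $as=m/8$, Chebyshev's inequality gives the bound.

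\emph{The relation $y\to x$.} Let $W$ be the set of points that occur in $y$ with probability at least $2^{-m-1}$. With probability at least $1/2$, all the $w_j$ lie in $W$. So $W$ has density at least $2^{-(R+1)/s}\ge2^{-s/2}$. The $2^s$ values of $x$ are uniform and pairwise independent, and thus one of them lies in $W$ whp.

\emph{The relation $x\to z$.} Regard each $z_i$ as a linear map on $\F_2^{m+1}$, identifying $w$ with $(1,w)$. Let $\langle x\rangle$ be the span of the image of $x$ in this space. We use the peeling argument of spread approximations~\cite{KZ}. Choose a subspace $C$ that maximizes $2^{m\dim C/2}\,\nu\{x:C\subseteq\langle x\rangle\}$. Split off the event $C\subseteq\langle x\rangle$, and repeat with the normalized remainder until half of the mass has been removed. For uniform $x$, this event has probability at most $2^{(s+1-m)\dim C}$. Comparison with $C=\{0\}$ therefore gives $\dim C\le a/3$ at every step. By Markov's inequality, it suffices to prove the claim, with $2^{-m}$ in place of $2^{-2m}$, for each normalized piece.

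In such a piece, maximality shows that a vector outside $C$ lies in $\langle x\rangle$ with probability at most $2^{-m/2}$. So independent samples satisfy $\langle x\rangle\cap\langle x'\rangle=C$, except with probability at most $2^{s+1-m/2}$. Expose the restrictions of the $z_i$ to $C$. Whp they are all injective, and we can choose nonzero $\lambda_i\in\F_2^a$ such that $\lambda_i\cdot z_i$ agrees on $C$ with the first coordinate. Let $E_x$ be the event that this agreement extends to $\langle x\rangle$ for all $i$. It implies $x\to z$, and its conditional probability is $p_x\ge2^{-a(s+1)}$. If $\langle x\rangle\cap\langle x'\rangle=C$, then $E_x$ and $E_{x'}$ are conditionally independent. Hence $\E_x[\one_{E_x}/p_x]$ has mean $1$ and variance at most $2^{(a+1)(s+1)-m/2}=o(1)$. It is at least $1/2$ whp, as required.

\emph{The relation $t\to t'$.} A random entry of $T$ has relative entropy at most $R/b=o(1)$ from the uniform law. So almost every $j'$ lies in $T$ with probability at least $1/(2b^3)$. Any fixed $T$ meets a random $T'$ with probability at most $1/b$. Thus, given $j'$, almost every $T'$ is disjoint from at least half of this mass.
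\end{proof}

Let $\Omega$ be the product space of all $u=(x_u,y_u,z_u,t_u)$. Write $u\to v$ if
\[
z_u\to y_v,\qquad y_u\to x_v,\qquad x_u\to z_v,\qquad t_u\to t_v,
\]
and join $u$ and $v$ if $u\to v$ or $v\to u$. A cyclic triangle $u\to v\to w\to u$ would give $z_u\to y_v\to x_w\to z_u$, which is impossible. If $u\to w$ and $v\to w$, then the lists of $u$ and $v$ meet, so $u$ and $v$ are not adjacent. The graph is therefore triangle-free.

Let $B\subseteq\Omega$ have measure at least $2^{-R/2}$, and let $u$ be uniform in $B$. Expose the four coordinates of $v$ in turn, each time conditioning $u$ on the corresponding relation. As $m=o(R)$, Claim~\ref{disp} applies at every step. Thus $\Pr(u\to v)\ge p:=2^{-8m}$ for all $v$ outside a set of measure $8\eta$. Consequently, if $A\subseteq\Omega$ has measure at least $9\eta$, then the $u$ whose neighborhood in $A$ has measure less than $\eta p$ form a set of measure less than $2^{-R/2}$.

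Put $k=\lceil2/(\eta p)\rceil=\exp(O((\log N)^{3/4}))$ and expose $k$ random points of $\Omega$ in turn. At least $k/2$ of them shrink the common non-neighborhood by less than $\eta p$. So this set ends with measure at least $9\eta$ with probability at most $2^k2^{-Rk/4}=o(N^{-k})$. Now sample $N$ points of $\Omega$ independently, treating repeated points as different vertices. By a union bound and Hoeffding's inequality, whp every $k$ of them are anticomplete to at most $10\eta N<\eps N$ others. This completes the proof.
\end{proof}

\end{document}
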